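\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\up}{\upsilon}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfa}{\mathsf{a}}

\title[Flagged Piontkowski cells]
{Flagged Piontkowski cells in any rank via quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

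\begin{document}

\begin{abstract}
Cherednik and Philipp proved that the cells of the flagged Jacobian
factors of $k[[z^p,z^q]]$ are affine spaces in every rank, and found
their dimensions. We give a short proof that uses only Gaussian
elimination and treats single modules and flags at once. In the
echelon coordinates of the ambient Schubert cell, each cell is defined
by an explicit triangular system of quadratic equations. The argument
also names the free coordinates.
\end{abstract}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}
\section{\sc Introduction}

We reprove the main theorem of Cherednik and Philipp \cite{ChP2},
stated there in two parts as Theorems 3.1 and 3.2. The base field, the
rank and the length of the flags are arbitrary. The proof occupies
Section \ref{sec:proof} and uses no result from the literature beyond
the echelon coordinates on a Schubert cell.

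\subsection{\bf Flagged cells}
Let $\cR=k[[z^p,z^q]]$, where $p$ and $q$ are coprime. The rank-$r$
flagged Jacobian factor parametrizes certain flags
$\cM_0\subset\cdots\subset\cM_\ell$ of $\cR$-submodules of $k[[z]]^r$.
Prescribing the set of valuations of each $\cM_i$ cuts it into
{\em cells}. The theorem says that every cell is an affine space, and
expresses its dimension through the gaps of these sets. This gives
explicit formulas for the geometric superpolynomials of torus knots.
Their comparison with the DAHA superpolynomials, the Main Conjecture
of \cite{ChP2}, is a separate question which we do not consider.

\subsection{\bf The method}
The proof in \cite{ChP2} starts from generators of a module. It
describes the syzygies of their leading terms, applies a criterion of
Piontkowski \cite{Pi}, and obtains the equations of the cell from a
reduction algorithm. Flags need a second argument, which compares two
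reductions and their ideals of coefficients in order to discard
redundant equations.

We use the whole echelon basis of the flag instead of generators.
Membership in $\cM_0$ is then given by a closed formula, and all
equations of the cell are instances of one quadratic relation,
(\ref{quad}) below. Because the valuations added along a flag
increase, this relation is the same with and without flags. Each
equation expresses its own coordinate through a translate of that
coordinate and terms of lower degree. A congruence modulo $rp$ shows
that the translations cannot run in a cycle, and this finishes the
proof. There are no syzygies, no reduction algorithm, no redundant
equations and no separate geometric argument for flags.

\subsection{\bf Connections and prior work}
In rank one the theorem goes back to Lusztig--Smelt \cite{LS} and
Piontkowski \cite{Pi}, and to \cite{ChP1} for flags; nested Hilbert
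schemes are treated in \cite{ORS}. Elimination of variables in the
order of their degrees comes from these works.

The closest argument is that of Gorsky--Mazin--Oblomkov
\cite[Section 3]{GMO}, in rank one and without flags. They impose
stability under the second generator of $\cR$ only on a basis over
$k[[z^p]]$, as we do in Lemma \ref{lem:cond}, but they construct the
equations by recursive reduction. The inclusion
$\mathfrak m\cM_\ell\subset\cM_0$ for the maximal ideal
$\mathfrak m\subset\cR$, which is part of the same lemma, was observed
in rank one in \cite{ChP1}. Drawing coordinates as arrows and sliding
them by quadratic relations is Haiman's technique \cite{Ha} for the
Hilbert scheme of the plane. The pairs indexing our free coordinates
extend the pairs of generators and cogenerators used by Gorsky--Mazin
\cite{GM1,GM2}. Our contribution is to combine these ideas so that one
explicit system covers all ranks and all flags. The recent
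higher-rank papers \cite{HJO,Ob} are discussed at the end.

\section{\sc Main claims}

\subsection{\bf Basic definitions}
We use the setting of \cite[Section 3.1]{ChP2}, writing $r$ for the
rank. Let $k$ be a field, $p<q$ coprime positive integers, and
$\cR=k[[z^p,z^q]]\subset\cO=k[[z]]$. Put $u=z^{1/r}$ and identify
$\cO^r$ with $\tO=k[[u]]$. Let $\up$ be the valuation with
$\up(u)=1$. For a subspace $\cM\subset\tO$, the set of valuations of
its nonzero elements is $\up(\cM)$. We set
\[
P=rp,\qquad Q=rq,\qquad c=r(p-1)(q-1),
\]
so that $z^p=u^P$, $z^q=u^Q$ and $\gcd(P,Q)=r$.

\subsubsection{\sf Standard sets}
A subset $\De\subset\Z_+=\{0,1,2,\dots\}$ is {\em standard\,} if
\[
\De+P\subset\De,\qquad \De+Q\subset\De,\qquad
\{0,1,\dots,r-1\}\subset\De .
\]
Its {\em gaps\,} are the elements of $\Z_+\setminus\De$; they are all
smaller than $c$. Let $\ga_\De(n)$ be the number of gaps that are
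$\ge n$, and let
\[
B(\De)=\De\setminus(\De+P),\qquad
C(\De)=\{\,b\in\Z_+\setminus\De \mid b+Q\in\De\,\}.
\]
Thus $B(\De)$ consists of the least elements of $\De$ in the residue
classes modulo $P$. It is the {\em $p$-basis\,} of \cite{ChP2}, whose
elements are written there as $r\,a_{i,j}+i$.

\subsubsection{\sf Flags and cells}
A {\em standard flag\,} $\vec\De$ of length $\ell\ge0$ is a chain of
standard sets $\De_0\subset\cdots\subset\De_\ell$ such that
\[
\De_i=\De_{i-1}\sqcup\{g_i\},\qquad g_1<g_2<\cdots<g_\ell .
\]
Its {\em cell\,} $\cJ^\ell(\vec\De)$ consists of the flags of
$\cR$-submodules $\cM_0\subset\cdots\subset\cM_\ell\subset\tO$ with
$\up(\cM_i)=\De_i$. For $\ell=0$ we write $\cJ(\De_0)$.

The module $\cM_0$ contains elements of valuations $0,\dots,r-1$.
They form an $\cO$-basis of $\tO$, and $z^{(p-1)(q-1)}\cO\subset\cR$;
hence $\cM_0\supset u^c\tO$. The cell is therefore a locally closed
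subvariety of a flag variety of the finite-dimensional space
$\tO/u^c\tO$. All subspaces below contain $u^c\tO$, and spans are
taken modulo $u^c\tO$. Such a subspace is an $\cR$-module exactly when
it is stable under $u^P$ and $u^Q$.

\subsection{\bf The theorems}
The first two statements are Theorems 3.1 and 3.2 of \cite{ChP2}.

\begin{theorem}\label{thm:single}
For a standard set $\De$, the cell $\cJ(\De)$ is biregular to the
affine space of dimension
\[
N(\De)=\sum_{a\in B(\De)}\bigl(\ga_\De(a)-\ga_\De(a+Q)\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:flag}
For a standard flag $\vec\De$, the cell $\cJ^\ell(\vec\De)$ is
biregular to the affine space of dimension
$N(\De_0)+\sum_{i=1}^{\ell}\mu_{\De_{i-1},g_i}$, where, with
$\De'=\De\cup\{g\}$,
\[
\mu_{\De,g}=\ga_{\De'}(g)-\ga_{\De'}(g+P)
-\ga_{\De'}(g+Q)+\ga_{\De'}(g+P+Q).
\]
\end{theorem}

In particular $\mu_{\De,g}$ is the difference between the dimensions
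of the cells of $\De\subset\De'$ and of $\De$, which is how it is
defined in \cite{ChP2}. We deduce both theorems from a more precise
one.

\begin{maintheorem}\label{thm:main}
Let $\vec\De$ be a standard flag. The echelon coordinates $\la_{a,b}$
from (\ref{basis}) below with
\[
a\in B(\De_\ell),\qquad b\in C(\De_0),\qquad a<b
\]
map $\cJ^\ell(\vec\De)$ isomorphically onto an affine space. The
remaining echelon coordinates are polynomials in these, with integer
coefficients.
\end{maintheorem}

\section{\sc Proofs}\label{sec:proof}

\subsection{\bf Proof of Theorem \ref{thm:main}}
Here a {\em gap\,} always means a gap of $\De_0$, and $B=B(\De_\ell)$.
For $a\in\De_\ell$, let $i(a)$ be the least $i$ with $a\in\De_i$. If
$i=i(a)>0$, then $a=g_i$ is the largest element of
$\De_i\setminus\De_0$. So for every $a\in\De_\ell$,
\begin{equation}\label{above}
\De_{i(a)}\ \text{ and }\ \De_0\
\text{ have the same elements greater than } a .
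\end{equation}
In particular, $a+P$ and $a+Q$ belong to $\De_0$.

\subsubsection{\sf Coordinates}
An {\em arrow\,} is a pair $(a,b)$ in which $a\in\De_\ell$, $b$ is a
gap, and $a<b$. Its {\em length\,} is $b-a$. There are finitely many
arrows.

Let $S$ be the Schubert cell of all flags of {\em subspaces\,}
$u^c\tO\subset\cM_0\subset\cdots\subset\cM_\ell$ with
$\up(\cM_i)=\De_i$. By Gaussian elimination, for $a\in\De_\ell$ the
space $\cM_{i(a)}$ has a unique element with leading term $u^a$ and no
other exponent in $\De_{i(a)}$. By (\ref{above}), it has the form
\begin{equation}\label{basis}
m_a=u^a+\sum_{\text{gaps } b>a}\la_{a,b}\,u^b .
\end{equation}
The space $\cM_i$ is spanned by the $m_a$ with $a\in\De_i$, and any
values of the coefficients define a flag in $S$ in this way. These are
the usual echelon coordinates: $S$ is the affine space with one
coordinate $\la_{a,b}$ for each arrow.

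\subsubsection{\sf Equations}

\begin{lemma}\label{lem:cond}
A flag in $S$ belongs to $\cJ^\ell(\vec\De)$ if and only if
\[
u^Pm_a\in\cM_0\ \text{ for all } a\in\De_\ell,
\qquad
u^Qm_a\in\cM_0\ \text{ for all } a\in B .
\]
\end{lemma}

\begin{proof}
Suppose that all $\cM_i$ are modules, and let $s\in\{P,Q\}$. Then
$u^sm_a$ lies in $\cM_{i(a)}$ and has valuation greater than $a$. It
is thus a combination of the $m_e$ with $e\in\De_{i(a)}$, $e>a$, and
these lie in $\cM_0$ by (\ref{above}).

Conversely, the first condition gives $u^P\cM_\ell\subset\cM_0$. So
the elements $u^{jP}m_a$ with $j\ge0$, $a\in B$ lie in $\cM_\ell$.
They span it, because their valuations exhaust $\De_\ell$. By the
second condition, $u^Qu^{jP}m_a\in u^{jP}\cM_0\subset\cM_0$. Hence
$u^Q\cM_\ell\subset\cM_0$ too, and every subspace between $\cM_0$ and
$\cM_\ell$ is a module.
\end{proof}

For $e\in\De_0$, the only exponent of $m_e$ in $\De_0$ is $e$.
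Therefore $f=\sum f_nu^n$ lies in $\cM_0$ if and only if
$f=\sum_{e\in\De_0}f_em_e$, that is,
\begin{equation}\label{member}
f_n=\sum_{e\in\De_0,\ e<n}f_e\,\la_{e,n}
\qquad\text{for every gap } n .
\end{equation}
Take $f=u^sm_a$, where $s\in\{P,Q\}$. Its valuation $a+s$ is not a
gap, and (\ref{member}) reads $0=0$ for $n<a+s$. A gap $n>a+s$ equals
$b+s$ for an arrow $(a,b)$, since $\De_0+s\subset\De_0$. So
$u^sm_a\in\cM_0$ is equivalent to the equations
\begin{equation}\label{quad}
E_s(a,b):\qquad
\la_{a,b}=\la_{a+s,\,b+s}+\sum_{e}\la_{a,e}\,\la_{e+s,\,b+s},
\end{equation}
one for each arrow $(a,b)$ such that $b+s$ is a gap. The sum is over
the gaps $e$ with $a<e<b$ and $e+s\in\De_0$. All arrows occurring in
this sum are shorter than $(a,b)$.

By Lemma \ref{lem:cond}, the cell is defined in $S$ by all the
equations $E_P(a,b)$, together with those $E_Q(a,b)$ for which
$a\in B$.

\subsubsection{\sf Solving the equations}
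Every arrow $(a,b)$ is of exactly one of the following three types.
Dots stand for terms involving only shorter arrows.

\smallskip
(i) $a\notin B$. Then $(a-P,b-P)$ is an arrow, and $E_P(a-P,b-P)$
reads
\[
\la_{a,b}=\la_{a-P,\,b-P}-\cdots .
\]

(ii) $a\in B$ and $b+Q$ is a gap. Then $E_Q(a,b)$ reads
\[
\la_{a,b}=\la_{a+Q,\,b+Q}+\cdots .
\]

(iii) $a\in B$ and $b\in C(\De_0)$. We call such an arrow {\em free}.

\smallskip
\noindent
Each defining equation of the cell occurs exactly once in (i) and
(ii). Define the {\em successor\,} of $(a,b)$ to be $(a-P,b-P)$ in
case (i) and $(a+Q,b+Q)$ in case (ii). It is an arrow of the same
length.

\begin{lemma}\label{lem:stop}
Starting from any arrow and passing to successors, one reaches a free
arrow.
\end{lemma}

\begin{proof}
Otherwise the second entries form an infinite sequence of gaps with
steps $-P$ and $+Q$. Gaps are nonnegative, so infinitely many steps
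are $+Q$. Since $\gcd(P,Q)=r$, the sequence then meets every class
modulo $P$ contained in its class modulo $r$. One of these is the
class of some $j\in\{0,\dots,r-1\}$. But $j+P\Z_+\subset\De_0$, so
this class contains no gap.
\end{proof}

Order the arrows by length, and arrows of equal length by the number
of steps needed to reach a free one, breaking ties arbitrarily. Then
(i) and (ii) express each non-free coordinate as an integer polynomial
in earlier coordinates, and there are no other equations. Hence the
cell is the graph of a polynomial map, defined over $\Z$, on the
affine space of the free coordinates. The argument applies over every
extension of $k$, so this is an identification of varieties.
Theorem \ref{thm:main} is proved. \qed

\subsection{\bf Proof of Theorems \ref{thm:single} and \ref{thm:flag}}
It remains to count the free arrows. For $n\ge0$, let $h(n)$ be the
number of $b\in C(\De_0)$ with $b>n$. The dimension of the cell is
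$\sum_{a\in B(\De_\ell)}h(a)$.

Translation by $Q$ is a bijection from the gaps $b>n$ outside
$C(\De_0)$ onto the gaps greater than $n+Q$. Thus
$h(n)=\ga_{\De_0}(n+1)-\ga_{\De_0}(n+Q+1)$. If $n\in\De_i$, and
$\De_i$ agrees with $\De_0$ above $n$, this can be written as
\begin{equation}\label{count}
h(n)=\ga_{\De_i}(n)-\ga_{\De_i}(n+Q).
\end{equation}
Taking $i=0$, we get $\sum_{a\in B(\De_0)}h(a)=N(\De_0)$, which proves
Theorem \ref{thm:single}.

For $i\ge1$, the least element of $\De_{i-1}$ congruent to $g_i$
modulo $P$ is $g_i+P$. So $B(\De_i)$ is obtained from $B(\De_{i-1})$
by replacing $g_i+P$ with $g_i$, and the sum of $h$ increases by
$h(g_i)-h(g_i+P)$. By (\ref{above}), formula (\ref{count}) applies to
both $n=g_i$ and $n=g_i+P$. It gives
\begin{equation}\label{mu}
\mu_{\De_{i-1},g_i}=h(g_i)-h(g_i+P)
=\bigl|\,C(\De_0)\cap(g_i,\,g_i+P]\,\bigr| .
\end{equation}
This proves Theorem \ref{thm:flag}. \qed

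\section{\sc Examples and complements}

Nothing in this section is needed for the proofs above.

\subsection{\bf Examples}

\subsubsection{\sf The ring $k[[z^3,z^4]]$}
Take any $r$ and the smallest standard set $\De$. Its gaps are
$rn+j$ for $n\in\{1,2,5\}$ and $0\le j<r$. Collect the coordinates in
the $r\times r$ matrices $\La_{mn}=(\la_{rm+i,\,rn+j})_{i,j}$. The
ones that occur are $\La_{01},\La_{02},\La_{05},\La_{35},\La_{45}$.
The equations $E_Q$ and $E_P$ are, respectively,
\[
\La_{01}=\La_{45},\qquad \La_{02}=\La_{35}+\La_{01}\La_{45}.
\]
The free arrows fill $\La_{02},\La_{05},\La_{45}$, so
$\cJ(\De)\cong\A^{3r^2}$. A standard flag starting at $\De$ has
$5r\le g_i<6r$. It adds the free coordinates $\la_{g_i,b}$ with
$g_i<b<6r$, and no equations.

\subsubsection{\sf The role of standardness}
The condition $\{0,\dots,r-1\}\subset\De$ is a standing assumption in
\cite[Section 3]{ChP2}. It is what makes Lemma \ref{lem:stop} work,
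and it cannot be dropped. Let $(p,q,r)=(2,3,2)$ and $n\ge7$. The
modules
\[
\cO\,(1+u\varphi)+uz^n\cO,\qquad \varphi\in\cO/z^n\cO,
\]
are pairwise distinct, and all have the set of valuations
$2\Z_+\cup(2n+1+2\Z_+)$. They form an $n$-dimensional family, whereas
the formula for $N(\De)$ gives $6$.

\subsubsection{\sf Superpolynomials}
Let $k$ be finite, $\sft=1/|k|$, $\delta=(p-1)(q-1)/2$ and
$dev(\De)=r\delta-|\Z_+\setminus\De|$. The motivic superpolynomial of
\cite{ChP2} is
\[
\mathcal H^{mot}=\sft^{\delta r^2}\sum_{\ell,\,\vec\De}
|\cJ^\ell(\vec\De)(k)|\ \sfq^{dev(\De_0)+\ell}\,\sfa^{\ell}.
\]
Let $G(\De)$ be the set of gaps $g$ of $\De$ with $g+P,\,g+Q\in\De$.
By (\ref{above}), the standard flags starting at $\De$ correspond to
the subsets of $G(\De)$, listed in increasing order. The right-hand
side of (\ref{mu}) depends only on $\De_0$ and $g_i$. Therefore
\[
\mathcal H^{mot}=\sum_{\De\ \text{standard}}
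\sfq^{dev(\De)}\,\sft^{\delta r^2-N(\De)}
\prod_{g\in G(\De)}\bigl(1+\sfa\sfq\,\sft^{-\mu_{\De,g}}\bigr).
\]
For $(p,q,r)=(2,3,2)$, the sets of gaps are $\{2,3\}$, $\{3\}$,
$\{2\}$, $\varnothing$, with $N=4,3,2,0$. We obtain
\[
\mathcal H^{mot}=(1+\sfa\sfq)(1+\sfa\sfq/\sft)
+(\sfq\sft+\sfq\sft^2)(1+\sfa\sfq)+\sfq^2\sft^4 .
\]

\subsection{\bf One Puiseux pair}
The generators of $\cR$ need not be monomials. For $r=1$ and $\ell=0$
this is due to Piontkowski \cite{Pi}.

\begin{proposition}
Theorems \ref{thm:single}, \ref{thm:flag} and \ref{thm:main} hold for
$\cR=k[[x,y]]$, where $x\in z^p+z^{p+1}\cO$ and $y\in z^q+z^{q+1}\cO$
are arbitrary. The polynomials in Theorem \ref{thm:main} now have
coefficients in $k$.
\end{proposition}

\begin{proof}
Every integer $\ge(p-1)(q-1)$ is the $z$-order of a monomial in $x,y$,
so again $z^{(p-1)(q-1)}\cO\subset\cR$. Lemma \ref{lem:cond} and its
proof hold with $x,y$ in place of $u^P,u^Q$.

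Give $\la_{a,b}$ the degree $b-a$. For $f=u^dm_a$ with any $d\ge0$,
both sides of (\ref{member}) are homogeneous of degree $n-a-d$; they
vanish if this number is negative. So the terms $u^d$ with $d>s$ in
$x$ (for $s=P$) or in $y$ (for $s=Q$) create no equation at the gaps
$n<a+s$. To $E_s(a,b)$ they add only a polynomial in the coordinates
of arrows shorter than $(a,b)$, possibly with a constant term. This
changes only the dots in (i) and (ii).
\end{proof}

\subsection{\bf Some other approaches}
Goresky--Kottwitz--MacPherson \cite{GKM} cut equivalued affine
Springer fibers into iterated affine bundles over Hessenberg
varieties. Their key step is the surjectivity of a linear map in each
degree. Lemma \ref{lem:stop} plays the same role here.

Huang--Jiang--Oblomkov \cite{HJO} decompose the Quot schemes of the
$k[[z^p,z^q]]$-module $\cO^r$ into affine cells. They show that the
Bia\l ynicki-Birula strata of the space of standard modules are affine
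bundles over iterated Grassmannian bundles. Oblomkov \cite{Ob}
computes the classes in the Grothendieck ring of the spaces of
standard modules and of their flags for all split plane branches. He
uses a recursion along quadratic transforms, graded Quot schemes and a
lifting theorem, and obtains a formula in terms of elliptic Hall
operators. Both papers go well beyond the theorems considered here.
For the cells of \cite{ChP2} and their dimensions, the system
(\ref{quad}) makes these constructions unnecessary.

\end{document}
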